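\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}\newcommand{\cK}{\mathcal K}\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Uniform bounded generation for Steinberg groups]{Uniform bounded generation by root elements for Steinberg groups over rings of $S$-integers with an application to orders}
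\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over rings of $S$-integers of global fields, the width of a higher rank Chevalley group with respect to root elements has a bound independent of the ring. Kunyavski\u{\i}, Lavrenov, Plotkin and Vavilov asked whether this extends to Steinberg groups, and in the simply laced case obtained bounds that depend on the ring. We prove a bound independent of the ring for all simply laced root systems of rank at least $3$. The proof applies the compactness method for Mennicke symbols to a new symbol arising from $K_2$. We also obtain a uniform bound for the groups $E_n(R,I)$, and use it to remove the dependence on the degree from the theorem of Carter, Keller and Paige on $E_n(R)$, $n\geq3$, for orders $R$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{width} of a group with respect to a symmetric generating set is the least $L$ such that every element is a product of at most $L$ generators. A group of Lie type is \emph{boundedly generated by root elements} if it has finite width with respect to its root elements. Unless stated otherwise, width refers to these generators. Carter and Keller \cite{CK} proved this property for $\SL_n$, $n\geq3$, over rings of algebraic integers, and Tavgen \cite{Tav} proved it for the other Chevalley groups of higher rank. Their bounds involve the arithmetic of the field. Carter, Keller and Paige reduced this dependence by a compactness argument:

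\begin{theorem}\cite[Theorem~1.2]{Mor}\label{ckp}
Let $R$ be an order in a number field of degree $k$, or a localization of one, and let $n\geq3$. Then the width of the elementary group $E_n(R)$ is bounded in terms of $n$ and $k$.
\end{theorem}

Trost \cite{Tr1} carried this argument over to Chevalley groups over global function fields. Further work, notably \cite{MRS,Tr2}, led to a bound that does not involve the ring at all. We call the ring of $S$-integers of a global field an \emph{arithmetic ring}.

\begin{theorem}\cite[Theorem~A]{KPV}\label{kpv}
Let $\Phi$ be an irreducible root system of rank at least $2$ and $R$ an arithmetic ring. Then the width of the simply connected Chevalley group $G(\Phi,R)$ is bounded in terms of $\Phi$ alone.
\end{theorem}

Kunyavski\u{\i}, Lavrenov, Plotkin and Vavilov \cite{KLPV} asked whether Theorem~\ref{kpv} generalizes to the Steinberg groups $\St(\Phi,R)$. For simply laced $\Phi$ they deduced finiteness of the width from the finiteness of $K_2(R)$. This gives no uniform bound, because neither the order nor the number of generators of $K_2(R)$ is bounded as $R$ varies. Our main result is the uniform statement:

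\begin{theorem}\label{main}
There is an absolute constant $L$ with the following property. Let $R$ be an arithmetic ring and $\Phi$ an irreducible, simply laced root system of rank at least $3$. Then each element of $\St(\Phi,R)$ is a product of at most $L|\Phi|$ root elements. If $R$ has infinitely many units, the same holds for $\Phi=A_2$ and $\Phi=F_4$.
\end{theorem}

Some restriction on $\Phi$ is necessary, as $\St(C_l,\Z)$ has infinite width. The cases we leave open are listed in the last section. Theorem~\ref{main} can be read as an integral counterpart of Lenstra's theorem \cite{Len} that every element of $K_2$ of a global field is a symbol. It has the following consequence:

\begin{corollary}\label{genus}
There is an absolute constant $g$ such that, for every arithmetic ring $R$ and $n\geq5$, each class in $H_2(\SL_n(R),\Z)$ is represented by a closed oriented surface of genus at most $g$.
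\end{corollary}

Our strategy is the one used by Trost \cite{Tr1}, following Carter, Keller and Paige \cite{Mor}. One uses Dirichlet's theorem to find moduli with controlled multiplicative orders, shows that this first order information alone kills Mennicke symbols, and obtains a bound by compactness. Two additions are needed.

First, the condition $\mathrm{Exp}$ of \cite{Mor,Tr1} controls the exponent of a whole unit group $(R/bR)^\times$, and this is where the field enters the bound. We control the order of a single element instead, which can be done in the same way in every global field. Second, we show that the obstruction to writing an element of $K_2(R)$ as a short word is itself a Mennicke symbol, defined over an ultraproduct of arithmetic rings.

The first addition already gives a result on congruence subgroups:

\begin{theorem}\label{congruence}
For each $n\geq3$ there is a constant $L(n)$ such that for every arithmetic ring $R$ and every non-zero ideal $I$ of $R$:
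\begin{enumerate}
\item each element of $E_n(R,I)$ is a product of at most $L(n)$ conjugates of elementary matrices $e_{ij}(x)$ with $x\in I$;
\item each element of $E_n(R,I^2)$ is a product of at most $L(n)$ elementary matrices $e_{ij}(x)$ with $x\in I$.
\end{enumerate}
\end{theorem}

Bounds as in (1) that depend on the field appear in \cite{Mor,Tr1}. For function fields see also \cite{Tr3}. Gvozdevsky \cite{Gvo} gave explicit estimates for number fields, assuming that the field has a real place or that $I$ is prime to the number of roots of unity. Our application needs precisely the remaining case:

\begin{theorem}\label{orders}
There is an absolute constant $L$ such that for all $n\geq3$:
\begin{enumerate}
\item if $R$ is any subring of $\overline{\Q}$ or of $\overline{\F_p(T)}$, then $E_n(R)$ has width at most $Ln^2$;
\item if $R$ is a commutative ring of Krull dimension at most $1$ generated by $k$ elements, then $E_n(R)$ has width at most $L(n^2+k)$.
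\end{enumerate}
\end{theorem}

Part (1) removes the degree from Theorem~\ref{ckp}. Part (2) gives, for instance, one bound for all proper quotients of $\Z[x]$. Its linear dependence on $k$ cannot be improved:

\begin{proposition}\label{lower}
For each $k\geq2$ there is a reduced ring $R$, finite over $\Z$ and generated by $k$ elements, such that for all $n\geq3$ the width of $E_n(R)$ is at least $k(k-1)/(2k+8+4\log_2n)$.
\end{proposition}

Section~2 collects the definitions and the results we quote. Section~3 proves Theorems~\ref{congruence} and~\ref{main}, Section~4 proves Theorem~\ref{orders}, and Section~5 proves Proposition~\ref{lower}. Section~6 contains some closing remarks.

\section{Basic definitions and notions}

All rings are commutative with $1$.

\subsection{Global fields and norm residue symbols}

Let $K$ be a global field, $S$ a finite non-empty set of places containing the archimedean ones, and $R$ the ring of $S$-integers. Let $\mu$ be the group of roots of unity of $K$ and $w$ its order. For a non-complex place $v$, let $\mu_v$ be the group of roots of unity of $K_v$ and $(x,y)_v\in\mu_v$ the norm residue symbol. Put $(x,y)_{v,w}:=(x,y)_v^{|\mu_v|/w}\in\mu$. At complex places both symbols are trivial. The reciprocity law states that $\prod_v(x,y)_{v,w}=1$ for $x,y\in K^\times$.

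A finite place is \emph{wild} if its residue characteristic divides $|\mu_v|$. There are only finitely many wild places, and they include those dividing $w$. At the other finite places, $(x,y)_v$ is the tame symbol. We write $\cO_v$ for the valuation ring of $K_v$.

\subsection{Mennicke symbols}

For an ideal $I$ of a ring $B$, let $\SL_n(B,I)$ be the principal congruence subgroup and $E_n(B,I)$ the normal subgroup of $E_n(B)$ generated by the $e_{ij}(x)$ with $x\in I$.

\begin{definition}
Let $W(I)$ be the set of pairs $(b,a)\in B^2$ with $b\in I$, $a\in1+I$ and $aB+bB=B$. A \emph{move} replaces $a$ by $a+xb$ with $x\in B$, or $b$ by $b+ya$ with $y\in I$. A \emph{Mennicke symbol} is a map $(b,a)\mapsto[b,a]$ from $W(I)$ to a group that is invariant under moves and satisfies $[b_1b_2,a]=[b_1,a][b_2,a]$.
\end{definition}

The next lemma is due to Kervaire and Lam \cite[\S2]{BMS}. We recall the proof, since our rings will not be Noetherian.

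\begin{lemma}\label{lam}
Let $q\in I$. Every Mennicke symbol on $W(I)$ satisfies $[q,a]=1$ for $a\in1+qB$, and $[b,a_1a_2]=[b,a_1][b,a_2]$ for $(b,a_1),(b,a_2)\in W(qB)$.
\end{lemma}

\begin{proof}
First, $[\pm q,a]=[\pm q,1]=[0,1]=1$. If $a,d\in1+qB$ are comaximal and $d-a=qx$, then
\[[aq,d]=[-q^2x,d]=[qx,d]=[qx,a]=[q^2x,a]=[dq,a].\]
Write $b=qb_0$ and choose $d\equiv b_0\bmod a_1a_2$ with $d\equiv1\bmod q$. For $a\in\{a_1,a_2,a_1a_2\}$ we get $[b,a]=[dq,a]=[aq,d]$. This is multiplicative in $a$, because $[q,d]=1$.
\end{proof}

\begin{proposition}\label{standard}\cite[Theorems~2.14, 2.18]{Mor}, \cite{Tits}
Let $B$ have stable range at most $2$ and let $n\geq3$.
\begin{enumerate}
\item $E_n(B,I)$ is normal in $\SL_n(B,I)$. Sending $(b,a)$ to the class of a matrix in $\SL_2(B,I)$ with first row $(a,b)$ defines a surjective Mennicke symbol $W(I)\to\SL_n(B,I)/E_n(B,I)$.
\item $E_n(B,I^2)$ lies in the group generated by the $e_{ij}(x)$ with $x\in I$.
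\end{enumerate}
\end{proposition}

For such $B$, the quotient in (1) does not depend on $n\geq3$ and equals $SK_1(B,I)$.

\begin{theorem}\label{bms}\cite[Theorems~3.6, 4.1 and (A.17)]{BMS}
Let $R$ be arithmetic and $I\neq0$. If $S$ contains a non-complex place, then $SK_1(R,I)=1$. Otherwise, for a prime $p\mid w$ and a place $v\mid p$, let $j_v$ be the integer in $[0,\ord_pw]$ nearest to $\lfloor\ord_v(I)/\ord_v(p)-1/(p-1)\rfloor$, and put $r:=\prod_{p\mid w}p^{\min_{v\mid p}j_v}$. Then:
\begin{enumerate}
\item the power residue symbol $(b,a)\mapsto(b/a)_r$ identifies $SK_1(R,I)$ with the group of $r$-th roots of unity;
\item for $v\mid p$, the values $(x,y)_{v,w}$ with $x,y\in\cO_v^\times$ and $x\equiv1\bmod I\cO_v$ generate the subgroup of $\mu$ of order $p^{\ord_pw-j_v}$.
\end{enumerate}
In particular, $SK_1(R,I)$ is always cyclic and $SK_1(R,R)=1$.
\end{theorem}

\subsection{Steinberg groups and $K_2$}

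The group $\St(\Phi,B)$ is generated by the \emph{root elements} $x_\alpha(t)$, $\alpha\in\Phi$, $t\in B$, subject to additivity in $t$ and the Chevalley commutator relations. Put $\St_n(B):=\St(A_{n-1},B)$, and let $K_2(n,B)$ be the kernel of $\St_n(B)\to E_n(B)$. We write the stable group $K_2(B)$ additively.

\begin{theorem}\label{stability}\cite{ST,vdK76,vdK81}
If $B$ has stable range at most $2$, then $K_2(n,B)\to K_2(B)$ is surjective for $n\geq3$ and bijective for $n\geq4$. If $B$ is an arithmetic ring with infinitely many units, it is also bijective for $n=3$.
\end{theorem}

The \emph{wild kernel} $WK_2(K)$ is the common kernel of all the symbols $(\cdot,\cdot)_v$ on $K_2(K)$.

\begin{theorem}\label{ktwo}
Let $R$ be an arithmetic ring.
\begin{enumerate}
\item $K_2(R)$ is finite and is the kernel of the tame symbols on $K_2(K)$ at the places outside $S$. In particular, it contains $WK_2(K)$ \cite{BT,Gar,Wei}.
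\item The group $\bigcap_{N\geq1}N\cdot K_2(K)$ has index at most $2$ in $WK_2(K)$ \cite{Tate,Hut,Ban}.
\end{enumerate}
\end{theorem}

If $1-xy$ is a unit of $B$, the \emph{Dennis--Stein symbol} $\langle x,y\rangle\in K_2(B)$ is represented by a word of length at most $10$ in $\St_3(B)$. These symbols satisfy
\begin{equation}\label{ds}
\langle x,y\rangle=-\langle y,x\rangle,\quad
\langle x,y\rangle+\langle x,y'\rangle=\langle x,y+y'-xyy'\rangle,\quad
\langle xx',y\rangle=\langle x,x'y\rangle+\langle x',xy\rangle,
\end{equation}
and $\langle x,y\rangle=\{x,1-xy\}$ if $x$ is a unit. If $(B,\mathfrak m)$ is a finite local ring, then $K_2(B)$ is generated by the $\langle x,y\rangle$ with $x\in\mathfrak m$. This follows from \cite[III.5.11.1]{Wei} and $K_2(B/\mathfrak m)=0$.

\subsection{Ultraproducts}

We use compactness in the form of ultraproducts. Let $R_i$, $i\in\mathbb N$, be arithmetic rings with fraction fields $K_i$ and non-zero ideals $I_i$. Fix a non-principal ultrafilter, to which ``almost all'' refers, and let $\cR$, $\cK$ and $\cI$ be the ultraproducts. By \L o\'s's theorem, $\cR$ is a Pr\"ufer domain of stable range at most $2$ with fraction field $\cK$.

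An \emph{exponent} is a sequence $m=(m_i)$ of non-negative integers, possibly unbounded. For $a=(a_i)\in\cR$ we put $a^m:=(a_i^{m_i})$.

\section{Uniform bounded generation by root elements}

The first subsection contains the number theoretic input. In the second we use it to kill Mennicke symbols over $\cR$ and to prove Theorem~\ref{congruence}. The third puts elements of $K_2(R)$ into a normal form, and the fourth shows that elements in this form are short words. The last one completes the proof of Theorem~\ref{main}.

\subsection{Controlling the order of one element}

Similar combinations of Kummer theory and Chebotarev's theorem are used in \cite{MRS}.

\begin{lemma}\label{key}
Let $T\supset S$ be a finite set of places. For $v\in T$, let $\beta_v\in K_v^\times$ and let $U_v\subset K_v^\times$ be an open subgroup, of finite index if $v\in S$.
\begin{enumerate}
\item For infinitely many places $\fb\notin T$, there is a $\beta\in K^\times$ with $\beta\in\beta_vU_v$ for $v\in T$, with $\ord_\fb\beta=1$, and with $\ord_v\beta=0$ at all other places.
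\item Let $M\geq1$ and $a\in K^\times$. Assume that $T$ contains the places dividing $w$ and those where $a$ is not a unit. Assume that $\ord_\fp a=1$ for some finite place $\fp$, which does not divide $wM$ if $K$ is a number field. If
\[\prod_{v\in T}(a,\beta_v)_{v,w}=1,\]
then for infinitely many $\fb$ as in (1) the order of $a$ modulo $\fb$ is prime to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $U_v\subset K_v^{\times w}$. The group $K^\times\prod_{v\in T}U_v\prod_{v\notin T}\cO_v^\times$ is open of finite index in the id\`eles. Let $H$ be its class field and let $\sigma\in\Gal(H/K)$ be the inverse of the Artin symbol of $(\beta_v)_{v\in T}$. Every $\fb\notin T$ with Frobenius $\sigma$ is as required in (1), so (1) follows from Chebotarev's theorem.

In (2), the field $H$ contains $K(a^{1/w})$, and $\sigma$ is trivial on this subfield by assumption. Orders modulo $\fb$ are prime to the characteristic of $K$. So we may assume that $M$ is prime to the characteristic and divisible by $w$. Choose compatible roots $a^{1/N}$, where $N$ runs through the powers of $M$, and let $F$ be the field they generate over $K$.

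We claim that $F\cap K^{\mathrm{ab}}=K(a^{1/w})$. The extension $K(a^{1/N})/K$ has degree $N$ and is totally ramified at $\fp$. Adjoining $N$-th roots of unity is unramified at $\fp$, so all $N$-th roots of unity in $K(a^{1/N})$ lie in $K$. Let $E$ be an intermediate field of degree $d$ over $K$. The norm of $a^{1/N}$ to $E$ is $a^{1/d}$ times such a root of unity, so $E=K(a^{1/d})$. If $E/K$ is Galois, then $E$, and hence $K$, contains the $d$-th roots of unity. Thus $d\mid w$, which proves the claim.

For a prime $\ell\mid M$, the $\ell$-adic cyclotomic character $\chi_\ell$ of $\Gal(K^{\mathrm{ab}}/K)$ has infinite image, so its kernel is nowhere dense. Hence $\sigma$ has an extension to $K^{\mathrm{ab}}$ lying in none of these kernels. By the claim, it extends further to some $\tau\in\Gal(K^{\mathrm{sep}}/F)$. Choose a power $N$ of $M$ with $\ord_\ell(\chi_\ell(\tau)-1)<\ord_\ell N$ for all $\ell\mid M$.

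Infinitely many $\fb$ have Frobenius conjugate to $\tau$ in the splitting field of $X^N-a$ over $H$, which is Galois over $K$. For these, $a$ is an $N$-th power in the residue field $k(\fb)$, and $\ord_\ell|k(\fb)^\times|<\ord_\ell N$ for all $\ell\mid M$. So the order of $a$ modulo $\fb$ is prime to $M$.
\end{proof}

\subsection{Mennicke symbols over ultraproducts}

The following proposition takes the place of the condition $\mathrm{Exp}$.

\begin{proposition}\label{exp}
Let $R$ be arithmetic, $I\neq0$, and let a pair in $W(I)$ have trivial class in $SK_1(R,I)$. Then six moves transform it into a pair $(b,a)$ for which there are $q\in I$, $b'\in qR$ and $k\geq1$ with
\[(b,a)\in W(qR),\qquad b'\equiv b\bmod a,\qquad a^{k+1}\equiv1\bmod b,\qquad a^k\equiv1\bmod b'.\]
\end{proposition}

\begin{proof}
We first choose a set $T_0$ of places and elements $x_v,y_v\in K_v^\times$, $v\in T_0$, such that the values $(x_v,y_v)_{v,w}$ generate the subgroup of $\mu$ of order $w/r$. If $S$ contains a non-complex place $v$, put $r:=1$ and $T_0:=\{v\}$; then such elements exist since the norm residue symbol is surjective. Otherwise, let $T_0$ contain, for each $p\mid w$, one place $v\mid p$ with minimal $j_v$. Theorem~\ref{bms}(2) then provides units $x_v,y_v$ with $x_v\equiv1\bmod I\cO_v$.

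Choose a non-zero $q\in I$ with $\ord_vq=\ord_vI$ for $v\in T_0\setminus S$. As $R/qR$ is finite, four moves bring the pair into $W(qR)$: modulo $q$, successively make $a$ a unit, $b\equiv1-a$, $a\equiv1$ and $b\equiv0$. With a fifth move $b\mapsto b+tqa$, we arrange that $b\neq0$ and $\ord_vb=\ord_vq$ for $v\in T_0\setminus S$.

Put $M:=|(R/bR)^\times|$. For $v\in T_0\setminus S$ we have $x_v\equiv1\equiv a\bmod b\cO_v$. So by Lemma~\ref{key}(1), a sixth move achieves that $a\in x_vK_v^{\times w}$ for $v\in T_0$ and that $aR=\fp$ is a prime, not dividing $wM$ in the number field case.

Write $b=qb_0$. The pairs $(b,a)$ and $(q,a)$ have trivial class, so $(b_0/a)_r=1$. This means that $(a,b_0)_{\fp,w}$ has order dividing $w/r$. Hence there are integers $e_v$ with
\[(a,b_0)_{\fp,w}\prod_{v\in T_0}(a,y_v^{e_v})_{v,w}=1.\]
Let $T$ consist of $S$, $\fp$ and the places dividing $w$. Apply Lemma~\ref{key}(2) with $\beta_\fp=b_0$, with $\beta_v=y_v^{e_v}$ on $T_0$, and with $\beta_v=1$ on the rest of $T$. We obtain a prime element $\beta\in R$, not dividing $q$, such that $\beta\equiv b_0\bmod a$ and the order $k_0$ of $a$ modulo $\beta$ is prime to $M$. Now take $b':=q\beta$, and let $k$ be a positive multiple of $k_0$ with $k\equiv-1\bmod M$.
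\end{proof}

The integer $k$ is unbounded. To deal with this we use the Cayley--Hamilton trick of Carter and Keller \cite{CK}.

\begin{lemma}\label{ch}
Let $a,d$ be variables, $u:=1-ad$ and $k\geq1$. There are $g,h\in\Z[a,d]$ with
\[h\equiv a^k\bmod u,\qquad g^2u\equiv1\bmod h,\qquad h^2\equiv1\bmod g\cdot(a-1,d-1).\]
As polynomials in $d$, both have degree $k-1$, with leading coefficients $1$ and $a$ respectively.
\end{lemma}

\begin{proof}
The matrix $A=\left(\begin{smallmatrix}a&u\\-1&d\end{smallmatrix}\right)$ has determinant $1$. By Cayley--Hamilton, $A^k=f+gA$, where $g$ is a monic polynomial of degree $k-1$ in $a+d$ and $f$ is a polynomial of smaller degree. Let $h:=f+ga$ be the upper left entry of $A^k$. The first congruence holds because $A$ is triangular modulo $u$. Next,
\[1=\det A^k=h(f+gd)+g^2u=f^2+fg(a+d)+g^2.\]
This gives the second congruence, and also $h^2-1=fg(a-d)+g^2(a^2-1)$.
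\end{proof}

Applied in each component, the lemma gives $g,h\in\cR$ satisfying these congruences for any $a,d\in\cR$ and any exponent $k\geq1$.

\begin{proposition}\label{kill}
Let $(b,a)\in W(\cI)$, and assume that $(b_i,a_i)$ has trivial class in $SK_1(R_i,I_i)$ for almost all $i$. Then $[b,a]=1$ for every Mennicke symbol on $W(\cI)$. In particular, every Mennicke symbol on $W(\cR)$ is trivial.
\end{proposition}

\begin{proof}
After six moves, we have $q,b'\in\cR$ and an exponent $k$ as in Proposition~\ref{exp}. We claim that
\begin{equation}\label{one}
[u,a^k]=1\quad\text{for all }u\in q\cR\text{ with }u\equiv1\bmod a.
\end{equation}
Write $u=1-ad$, so that $d\equiv1\bmod q$, and take $g,h$ from Lemma~\ref{ch}. Then $h\equiv1\bmod q$ and $h^2\equiv1\bmod gq$. By Lemma~\ref{lam}, $[gq,h]^2=[gq,h^2]=1$. Therefore
\[[u,a^k]=[u,h]=[ug^2q^2,h]=[q^2,h]=1.\]

Now choose $c\in q\cR$ with $bc\equiv1\bmod a$. Applying \eqref{one} to $bc$ and to $b'c$ gives $[b,a^k]=[b',a^k]$. The latter is trivial, as $a^k\equiv1\bmod b'$. Since $a^{k+1}\equiv1\bmod b$, we conclude that $1=[b,a^{k+1}]=[b,a][b,a^k]=[b,a]$.
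\end{proof}

\begin{proof}[Proof of Theorem~\ref{congruence}]
If (1) fails, there are $A_i\in E_n(R_i,I_i)$ such that $A_i$ needs more than $i$ factors. Put $A:=(A_i)\in\SL_n(\cR,\cI)$. By Proposition~\ref{standard}(1), the class of $A$ modulo $E_n(\cR,\cI)$ is a symbol $[b,a]$, and almost all $(b_i,a_i)$ have trivial class. By Proposition~\ref{kill}, $A\in E_n(\cR,\cI)$. So $A$ is a finite product of conjugates of elementary matrices of level $\cI$. Then almost all $A_i$ are such products of the same length, a contradiction.

For (2), argue in the same way with $I_i^2$ in place of $I_i$ and apply Proposition~\ref{standard}(2). Here the ultraproduct of the $I_i^2$ is $\cI^2$, because each $I_i$ is generated by two elements.
\end{proof}

\subsection{A normal form in $K_2$}

Call an element of $K_2(K)$ \emph{basic} if it has the form $m\{a,b\}$, where $m\geq1$ and $a,b\in R$ are non-zero with $abR$ a squarefree ideal. The next proposition is related to Moore's uniqueness theorem for reciprocity laws; compare \cite{CW}.

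\begin{proposition}\label{moore}
Each $y\in K_2(K)$ is congruent to a basic element modulo $WK_2(K)$.
\end{proposition}

\begin{proof}
Let $\zeta_v\in\mu_v$ be the norm residue symbol of $y$ at $v$. Let $T\supset S$ be a finite set containing the wild places and those with $\zeta_v\neq1$. Let $M$ be the product of the $|\mu_v|$ over the non-complex $v\in T$. By Lemma~\ref{key}(1), there is an $a\in R$ such that:
\begin{itemize}
\item $a$ is negative at all real places;
\item at each finite $v\in S$, the element $a$ is a uniformizer times a $|\mu_v|$-th power;
\item $aR$ is the product of the primes in $T\setminus S$ and one further prime $\fp$, which does not divide $wM$ in the number field case.
\end{itemize}
For finite $v\in T$, the extension $K_v(a^{1/|\mu_v|})$ is totally ramified of degree $|\mu_v|$. So $(a,\cdot)_v$ maps $\cO_v^\times$ onto $\mu_v$. Hence for all $v\in T$ there is a $\beta_v$ with $(a,\beta_v)_v=\zeta_v$, and we can take it to be a unit if $v$ is finite. Put $\beta_\fp:=1$.

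By the reciprocity law for $y$, Lemma~\ref{key}(2) applies to $T\cup\{\fp\}$, with each $U_v$ consisting of $|\mu_v|$-th powers. It gives a prime element $b\in R$, not dividing $a$, such that the order $k$ of $a$ modulo $b$ is prime to $M$. The norm residue symbols of $\{a,b\}$ and $y$ agree everywhere except possibly at $bR$, where that of $\{a,b\}$ has order $k$ and that of $y$ is trivial. So $y-m\{a,b\}\in WK_2(K)$ whenever $k\mid m$ and $m\equiv1\bmod M$.
\end{proof}

\begin{corollary}\label{two}
There is a $z_0\in K_2(R)$ such that for each $z\in K_2(R)$, either $z$ or $z-z_0$ is a sum of two basic elements.
\end{corollary}

\begin{proof}
Put $N:=|K_2(R)|$. By Theorem~\ref{ktwo}(2), there is a $z_0\in WK_2(K)$ with $WK_2(K)\subset\{0,z_0\}+N\cdot K_2(K)$. By Proposition~\ref{moore}, $z$ or $z-z_0$ has the form $y_1+Ny$ with $y_1$ basic. Choose a basic $y_2$ with $y-y_2\in WK_2(K)\subset K_2(R)$. Then $Ny=Ny_2$ is basic.
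\end{proof}

\subsection{A Mennicke symbol arising from $K_2$}

Let $\cH$ be the exact category of torsion $\cR$-modules that have a resolution of length at most $1$ by finitely generated projective modules. It contains $\cR/\mathfrak a$ for every finitely generated ideal $\mathfrak a\neq0$. The localization theorem \cite[V.7.1]{Wei} gives an exact sequence
\begin{equation}\label{loc}
K_2(\cR)\longrightarrow K_2(\cK)\overset{\partial}{\longrightarrow}K_1(\cH).
\end{equation}
For comaximal $a,b\in\cR$ with $a\neq0$, let $(b\,|\,a)\in K_1(\cH)$ be the class of multiplication by $b$ on $\cR/a\cR$. It depends on $b$ only modulo $a$, and it turns products in either variable into sums. With a suitable choice of sign for $\partial$,
\begin{equation}\label{boundary}
\partial\{a,b\}=(b\,|\,a)-(a\,|\,b)\qquad\text{for comaximal }a,b\neq0.
\end{equation}
Indeed, $\{a,b\}$ comes from $K_2(\cR[1/ab])$, and modules killed by a power of $ab$ split into an $a$-part and a $b$-part. The $a$-part of the boundary can be computed over $\cR[1/b]$. There $\partial$ commutes with multiplication by $b\in K_1(\cR[1/b])$ and sends $a$ to the class of $\cR/a\cR$. The $b$-part follows by antisymmetry.

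Taking components of Steinberg words defines a homomorphism $\pi$ from $K_2(\cK)$ to the ultraproduct of the groups $K_2(K_i)$. Put $D:=K_1(\cH)/\partial(\ker\pi)$.

\begin{lemma}\label{principal}
If $a\neq0$ and $u\equiv1\bmod a$, then $2(u\,|\,a^m)=0$ in $D$ for every exponent $m$.
\end{lemma}

\begin{proof}
First let $a,d,u,g,h$ be the polynomials of Lemma~\ref{ch} for an integer $k\geq1$. Put
\[Y:=\{a^k,u\}-\{h,u\}-2\{h,g\}\in K_2(\Q(a,d)).\]
The two entries of each symbol are comaximal in $\Z[a,d]$. So at a height one prime of this ring, with valuation $v$, the tame symbol of $Y$ is
\[u^{kv(a)}\cdot(h/a^k)^{v(u)}\cdot(g^2u)^{-v(h)}\cdot(h^2)^{v(g)}.\]
In each factor, either the exponent is $0$ or the base reduces to $1$. Thus all these tame symbols vanish. Two applications of Milnor's exact sequence for a rational function field \cite[III.7.4]{Wei} show that $Y$ comes from $K_2(\Q)$. Its tame symbols at the rational primes vanish too, so $Y\in K_2(\Z)=\Z/2$ and $2Y=0$.

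This identity persists when $a,d$ are specialized to elements of any field for which $a,u,g,h$ are non-zero. To see this, localize $\Z[a,d]$ at the kernel of the specialization, and compose the specialization maps on $K_2$ along a regular system of parameters. They send symbols of units to the symbols of their residues.

Now let $a$ and $u=1-ad$ lie in $\cR$, and assume $m\geq1$. Adding a multiple of $a^m$ to $d$ does not change $(u\,|\,a^m)$. Each $R_i$ is infinite, so by the last part of Lemma~\ref{ch} we can arrange in this way that $u,g,h\neq0$, where $g,h$ are formed with $k=m$. The corresponding $Y\in K_2(\cK)$ then has $2Y\in\ker\pi$. By \eqref{boundary} and Lemma~\ref{ch},
\[\partial Y=(u\,|\,a^m)+\bigl((h\,|\,u)-(a^m\,|\,u)\bigr)-(g^2u\,|\,h)+(h^2\,|\,g)=(u\,|\,a^m).\qedhere\]
\end{proof}

For bounded $m$ the next statement is clear. For unbounded $m$ it is the main step of the proof.

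\begin{proposition}\label{devissage}
For comaximal $a,b\in\cR\setminus\{0\}$ and every exponent $m$, we have $(b\,|\,a^m)=(b^m\,|\,a)$ in $D$.
\end{proposition}

\begin{proof}
Put $c_m(b,a):=(b\,|\,a^m)-(b^m\,|\,a)\in D$. This turns products in either variable into sums. The element $\{a^m,b\}-\{a,b^m\}$ lies in $\ker\pi$, so \eqref{boundary} gives
\[c_m(b,a)+c_m(a,b)=0.\]
In particular, $c_m$ vanishes if either entry is a unit. We extend it by $0$ to the pairs in $W(\cR)$ with a zero entry.

If $b'\equiv b\bmod a$, then $b'\equiv ub\bmod a^m$ for some $u\equiv1\bmod a$. So $2c_m(b',a)=2c_m(b,a)$ by Lemma~\ref{principal}. By antisymmetry, $2c_m(b,a)$ also depends on $a$ only modulo $b$. Hence $2c_m$ is a Mennicke symbol on $W(\cR)$, and Proposition~\ref{kill} gives $2c_m=0$ for every $m$. Finally, $c_{m+m'}=c_m+c_{m'}$ and $c_0=c_1=0$. Therefore $c_m=2c_{\lfloor m/2\rfloor}=0$.
\end{proof}

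\begin{proposition}\label{short}
There is an absolute constant $L_1$ with the following property. If $R$ is arithmetic and $z\in K_2(R)$ is a sum of two basic elements, then $z$ is represented by a product of at most $L_1$ root elements of $\St_3(R)$.
\end{proposition}

\begin{proof}
Otherwise there are such elements $z_i\in K_2(R_i)$ with $z_i$ needing more than $i$ factors. Then $(z_i)=\pi(z)$ for an element
\[z=\{a,b^m\}+\{a',b'^{m'}\}\in K_2(\cK),\]
where the ideals $a_ib_iR_i$ and $a_i'b_i'R_i$ are squarefree. By \eqref{boundary} and Proposition~\ref{devissage}, the image of $\partial z$ in $D$ is
\[(b^m\,|\,a)-(a^m\,|\,b)+(b'^{m'}\,|\,a')-(a'^{m'}\,|\,b').\]
Let $\mathfrak a$ be the ultraproduct of the radicals of the ideals $a_ib_ia_i'b_i'R_i$. It is generated by two elements. The rings $\cR/a\cR,\dots,\cR/b'\cR$ are direct factors of $\cR/\mathfrak a$. So the displayed sum is the class of multiplication by a single unit of $\cR/\mathfrak a$. The $i$-th component of this unit consists of tame symbols of $z_i$, and these are trivial since $z_i\in K_2(R_i)$.

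Thus $\partial z\in\partial(\ker\pi)$. By \eqref{loc}, $\pi(z)$ is the image of an element of $K_2(\cR)$. By Theorem~\ref{stability}, this element is represented by a word in $\St_3(\cR)$. The components of the word represent almost all $z_i$ and have bounded length, a contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{main}}

Let $n=4$, or let $n=3$ and $R^\times$ be infinite. In both cases $K_2(n,R)=K_2(R)$ by Theorem~\ref{stability}. By Theorem~\ref{kpv}, the width of $\SL_n(R)$ is at most an absolute constant $L_0$. Put $L_2:=L_0+L_1$, and let $X\subset\St_n(R)$ be the set of products of at most $L_2$ root elements. Corollary~\ref{two} and Proposition~\ref{short} give
\[\St_n(R)=X\cup Xz_0.\]
The lengths of two elements of $Xz_0$ differ by at most $2L_2$. If some element had length $3L_2+2$, then some element would have length $L_2+1$, and both would lie in $Xz_0$. This is impossible, so $\St_n(R)$ has width at most $N:=3L_2+1$.

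The other root systems are reached by Tavgen's rank reduction \cite{Tav}, as in \cite{KLPV}. In each case of Theorem~\ref{main}, every simple root $\alpha$ lies in a subsystem $\Delta$ of type $A_{n-1}$ spanned by simple roots, with $n$ as above. Let $G_\Delta$ be the image of $\St(\Delta,R)$ in $\St(\Phi,R)$. Let $U^\pm$ be the subgroups generated by the positive and the negative root elements. Write $U^\pm=U_\Delta^\pm V^\pm$, where $V^\pm$ is generated by the root elements of $U^\pm$ with roots outside $\Delta$. The group $G_\Delta=(U_\Delta^+U_\Delta^-)^N$ normalizes $V^\pm$, so
\[(U^+U^-)^N=G_\Delta\,(V^+V^-)^N.\]
Hence $(U^+U^-)^N$ is stable under left multiplication by $x_{\pm\alpha}(t)$ for all simple $\alpha$. These elements generate $\St(\Phi,R)$, so $(U^+U^-)^N$ is the whole group. Each element of $U^\pm$ is a product of $|\Phi|/2$ root elements, and the width is therefore at most $N|\Phi|$. \qed

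\begin{proof}[Proof of Corollary~\ref{genus}]
For $n\geq5$, the group $\St_n(R)$ is the universal central extension of $\SL_n(R)$, with kernel $H_2(\SL_n(R),\Z)=K_2(n,R)=K_2(4,R)$. Each root element is a commutator. So each element of the kernel is a product of $N$ commutators in $\St_n(R)$. Such an expression defines a map from the surface of genus $N$ that represents the class.
\end{proof}

\section{Bounded generation over orders}

We need two facts about $K_2$ of finite rings.

\begin{lemma}\label{finite}
Let $B$ be a finite ring.
\begin{enumerate}
\item If $\delta$ is a homomorphism from $K_2(B)$ to a cyclic group, then each element of its image is the image of one Dennis--Stein symbol.
\item If $B$ is generated by $k$ elements, then each element of $K_2(B)$ is a sum of $k+1$ Dennis--Stein symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $K_2$ and the symbols are compatible with finite products of rings. So we may assume that $(B,\mathfrak m)$ is local, with residue characteristic $p$. For $x\in\mathfrak m$, the operation $y+y'-xyy'$ makes $B$ a group. By \eqref{ds}, the set $D_x:=\{\langle x,y\rangle\mid y\in B\}$ is a quotient of this group, and hence a $p$-subgroup of $K_2(B)$. The $D_x$ generate $K_2(B)$. In (1), the subgroups $\delta(D_x)$ are totally ordered by inclusion, so one of them is the whole image.

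For (2), note that maximal ideals of a polynomial ring in $k$ variables over $\Z$ have $k+1$ generators. So $\mathfrak m=(x_0,\dots,x_k)$. We show that $P:=\sum_jD_{x_j}$ is all of $K_2(B)$. For $t\geq1$, let $F_t$ be generated by the symbols $\langle x,y\rangle$ with $x\in\mathfrak m^i$ and $y\in\mathfrak m^{t-i}$ for some $1\leq i\leq t$. Then $F_1=K_2(B)$, and $F_t=0$ for large $t$. It suffices to prove $F_t\subset P+F_{t+1}$.

By \eqref{ds}, modulo $F_{t+1}$ such a symbol is additive in $x$ and vanishes for $x\in\mathfrak m^{i+1}$. So we may assume that $x=\zeta x_{j_1}\cdots x_{j_i}$, with $\zeta$ a root of unity of order prime to $p$. The last relation of \eqref{ds} gives $\langle x,y\rangle\in P+\langle\zeta,s\rangle$ for some $s\in\mathfrak m$. Finally, $\langle\zeta,s\rangle=\{\zeta,1-\zeta s\}=0$, since the two entries have coprime orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
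Let $A\in E_n(R)$. In case (1) we may replace $R$ by a finitely generated subring. So in both cases $R$ is finitely generated of dimension at most $1$, and has stable range at most $2$. Then $O(n^2)$ elementary operations transform $A$ into an element of $\SL_3(R)\cap E_n(R)=E_3(R)$. Thus we may assume $n=3$.

A matrix in $\SL_3(R)$ that is the identity modulo the nilradical has invertible leading minors, and hence bounded length. So we may assume that $R$ is reduced. Its normalization $\tilde R$ is then a finite $R$-module and a finite product of arithmetic rings and finite fields. The finite fields are direct factors of $R$ and can be discarded. Let $\fc\subset R$ be the conductor of $\tilde R$ into $R$, and put $J:=\fc^2$.

The ring $R/J$ is finite, so $\SL_3(R/J)$ has bounded width. After multiplying $A$ by boundedly many elementary matrices, we may therefore assume $A\in\SL_3(R,J)$. Consider
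\[\delta:K_2(R/J)\longrightarrow SK_1(R,J)\longrightarrow SK_1(\tilde R,J).\]
The first map lifts a Steinberg word to $R$ and evaluates it. Its image is the kernel of $SK_1(R,J)\to SK_1(R)$. Since $A\in E_3(R)$, the class of $A$ in $SK_1(\tilde R,J)$ is $\delta(y)$ for some $y$.

In case (1), $\tilde R$ is arithmetic, so $SK_1(\tilde R,J)$ is cyclic. By Lemma~\ref{finite}(1), we may take $y$ to be one Dennis--Stein symbol. In case (2), $y$ is a sum of $k+1$ such symbols by Lemma~\ref{finite}(2). Lifting the corresponding word gives a matrix $A'\in\SL_3(R,J)$ of length at most $10$, respectively $10(k+1)$, with $AA'^{-1}\in E_3(\tilde R,\fc^2)$.

Now apply Theorem~\ref{congruence}(2) in each factor of $\tilde R$. By inserting identity matrices, we can make the positions of the elementary matrices agree in all factors. So $AA'^{-1}$ is a product of at most $6L(3)$ matrices $e_{ij}(x)$ with $x\in\fc$. As $\fc\subset R$, these are elementary matrices over $R$.
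\end{proof}

\section{Lower bounds on the width}

The idea of bounding the width from below through $K_2$ of a quotient ring is due to van der Kallen \cite{vdK82}. We combine it with a counting argument.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\cO$ be the ring of integers of $\Q(\sqrt{-7})$. The prime $2$ splits, so $\cO/4\cO=\Z/4\times\Z/4$. By Theorem~\ref{bms}, $SK_1(\cO,4\cO)\cong\F_2$ and $SK_1(\cO)=1$. Hence the boundary map
\[K_2(\Z/4)\times K_2(\Z/4)\longrightarrow SK_1(\cO,4\cO)\]
is surjective. Complex conjugation swaps the two factors, so the map is non-zero on each. Recall that $K_2(\Z/4)$ is generated by $\{-1,-1\}$.

Put $V:=\F_2^k$. Let $\cO^V$ be the ring of functions $V\to\cO$, and let $J:=4\cO^V$. For $1\leq j\leq k$, choose $u_j\in\cO^V$ such that $u_j(\xi)$ reduces to $((-1)^{\xi_j},1)$ in $\Z/4\times\Z/4$. Put $R:=\Z[u_1,\dots,u_k]$. Modulo $J$, each element of $R$ has the form $(c+2\lambda,c')$, with constants $c,c'\in\Z/4$ and a linear form $\lambda$ on $V$. So $B:=R/(R\cap J)$ has at most $2^{k+4}$ elements.

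Consider the products of elementary matrices over $R$ that are congruent to the identity modulo $J$. The class of such a product in $SK_1(\cO^V,J)=\F_2^V$ depends only on the reduction of the word to $B$. A lift of the symbol $\{u_i,u_j\}\in K_2(B)$ gives the function $\xi_i\xi_j$. So at least $2^{k(k-1)/2}$ classes occur. If $E_n(R)$ has width $L$, counting words over $B$ gives
\[(n^22^{k+4})^L\geq2^{k(k-1)/2}.\qedhere\]
\end{proof}

\section{Closing remarks}

First, Theorem~\ref{main} fails for $\Phi=C_l$ whenever $K$ has a real place. In that case $\St(C_l,R)$ maps to the universal cover of $\mathrm{Sp}_{2l}(\mathbb R)$, and the image contains a central element of infinite order. The homogeneous Maslov quasimorphism is non-zero on this element and vanishes on root elements, so the width is infinite.

We have not settled the types $B_l$ ($l\geq3$) and $G_2$, the type $C_l$ without real places, or the types $A_2$ and $F_4$ over rings with finitely many units. Proposition~\ref{short} produces words in $\St_3(R)$ for every arithmetic ring. So for the non-symplectic types, what our argument lacks is control of the kernel of $\St(\Phi,R)\to\St(\Phi,K)$.

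Second, our constants come from compactness, and we have not computed them.

Last, Theorem~\ref{orders}(2) bounds the width of $E_n(\Z[x]/I)$ independently of the non-zero ideal $I$. It does not decide whether $\SL_n(\Z[x])$ itself is boundedly generated by root elements. It does show that a failure of this property cannot be detected by the widths of the groups $E_n$ over proper quotient rings.

\end{document}
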